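\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\title{Local Density of Entire Solutions to Fractional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Carbotti, Dipierro and Valdinoci \cite{CDV} consider sums $\Lambda$ of classical derivatives, fractional Laplacians and Caputo derivatives. They prove that, as soon as one term is nonlocal, any function can be approximated in a ball by solutions of $\Lambda u=0$. These solutions satisfy the equation only in the ball, and their values outside it act as a control.

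We ask whether the control can be dispensed with, that is, whether one can approximate by functions which solve the equation \emph{everywhere}. The answer depends on the arithmetic of the fractional orders. For instance, solutions of the fractional heat equation in the whole space are locally dense among all functions of space and time \emph{if and only if the order is irrational}. We obtain:
\begin{itemize}
\item the complete list of the operators of \cite{CDV} whose entire solutions are locally dense;
\item upper and lower bounds of matching form for the size of the approximating entire solutions, for all values of the orders, whenever the operator has a classical part;
\item for every operator of \cite{CDV}, approximation by functions which solve the equation outside a prescribed, arbitrarily thin tube.
\end{itemize}

\section{Introduction: why irrational orders?}

The mechanism can be seen in an elementary case.

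\begin{example}[Plane waves for the fractional heat equation]
For $\eta>0$, the equation $\partial_tu+(-\Delta)^s_yu=0$ in $\R^2$ is solved by
\[
u_\eta(y,t)=e^{\ii\eta y-t\eta^{2s}}=\sum_{j,h\ge0}\frac{(\ii y)^j(-t)^h}{j!\,h!}\,\eta^{j+2sh}.
\]
If $s=q'/q$ is rational, all these waves also solve the local equation $(-\partial_t)^qu=(-\Delta)^{q'}u$, and so do the limits of their linear combinations. If $s$ is irrational, the exponents $j+2sh$ are distinct and form a discrete set. Letting $\eta\searrow0$, we can then extract the monomials $y^jt^h$ one after the other. Hence the span of the waves is dense on every ball.
\end{example}

Equivalently, when $\eta$ turns around the origin of $\C$, an irrational power of $\eta$ takes infinitely many values. We shall use the idea in this second form. How well these values are separated will determine the cost of the approximation.

\section{Main results}

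The local density of $s$-harmonic functions was discovered by Dipierro, Savin and Valdinoci \cite{DSV1}. It was extended to sums of local operators and fractional Laplacians in \cite{DSV2}, to Caputo derivatives in \cite{Bu,CDV2}, and to the class considered here in \cite[Theorem 2.1]{CDV}. Krylov \cite{Kr} treated general powers of the Laplacian, with sources in a fixed annulus. Ghosh, Salo and Uhlmann \cite{GSU} deduced density from unique continuation, with exterior data in any open set. R\"uland and Salo \cite{RS} and Garc\'ia-Ferrero and R\"uland \cite{GR} bounded the size of the exterior data by $\exp(C\epsilon^{-\mu})$, with an unspecified $\mu>0$, for several operators of this kind. All these results rely on a region in which the equation is not imposed. For local equations, approximation by global solutions is a classical theme (see \cite{EGP} and its references), but there the target must itself be a solution.

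We use the variables $X=(x,y,t)\in\R^p\times\R^m\times\R^l=\R^N$, where $y=(y_1,\dots,y_M)$ and $y_j\in\R^{m_j}$. We consider
\begin{equation}\label{op}
\Lambda_a:=P(\partial_x)+\sum_{j=1}^Mb_j(-\Delta)^{s_j}_{y_j}+\sum_{h=1}^lc_hD^{\alpha_h}_{t_h,a_h},\qquad n:=M+l\ge1 .
\end{equation}
Here $P$ is a real polynomial with $P(0)=0$, possibly $P\equiv0$. The coefficients $b_j,c_h$ are real and nonzero, the numbers $s_j,\alpha_h$ are positive and not integers, and $a\in(-\infty,-1)^l$. The operator $(-\Delta)^s$ is the hypersingular integral of \cite{CDV}, normalized to have symbol $|\eta|^{2s}$. With $k_h:=\lceil\alpha_h\rceil$, the Caputo derivative is
\[
D^{\alpha_h}_{t_h,a_h}v(t_h):=\frac1{\Gamma(k_h-\alpha_h)}\int_{a_h}^{t_h}v^{(k_h)}(\tau)\,(t_h-\tau)^{k_h-\alpha_h-1}\,d\tau .
\]
Every operator in \cite[Theorem 2.1]{CDV} has the form \eqref{op}. Indeed, the terms of integer order, read as classical derivatives, go into $P$, and the variables with zero coefficient go into $x$.

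The \emph{orders} of $\Lambda_a$ are $(\beta_1,\dots,\beta_n):=(2s_1,\dots,2s_M,\alpha_1,\dots,\alpha_l)$, and we set $b_{M+h}:=c_h$. The \emph{number of terms} is $n_*:=n+1$ if $P\not\equiv0$, and $n_*:=n$ if $P\equiv0$.

The largest open set on which $\Lambda_a$ is defined is $\Omega_a:=\R^{p+m}\times\prod_h(a_h,+\infty)$, which is $\R^N$ if $l=0$. We call $u\in C^\infty(\Omega_a)$ \emph{admissible} if
\begin{itemize}
\item $u$ and the derivatives $\partial^i_{t_h}u$ with $i<k_h$ extend continuously to $\overline{\Omega_a}$, and are bounded on the sets where $(x,t)$ is bounded;
\item $\partial_{t_h}^{k_h}u\in L^1_{\rm loc}(\overline{\Omega_a})$ for every $h$.
\end{itemize}
An \emph{entire solution} is an admissible $u$ with $\Lambda_au=0$ a.e.\ in $\Omega_a$. The space of real entire solutions is denoted by $\Sol_a$. We fix an integer $\ell\ge0$ and write $C^\ell$ for $C^\ell(\overline{B_1})$, where $B_1$ is the unit ball of $\R^N$.

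\begin{theorem}\label{T1}
The following are equivalent.
\begin{enumerate}
\item For all $f\in C^\ell$ and $\epsilon>0$ there are $a$ and $u\in\Sol_a$ such that $\|u-f\|_{C^\ell}<\epsilon$.
\item One of these conditions holds:
\begin{itemize}
\item[\rm(A)] $P\not\equiv0$ or $l\ge1$; there are at least two terms; and some order is irrational;
\item[\rm(B)] $P\equiv0$, $l=0$, $M\ge3$, the $b_j$ do not all have the same sign, and some $s_j$ is irrational;
\item[\rm(C)] $P\equiv0$, $l=0$, $M=2$, $b_1b_2<0$, and $s_1/s_2$ is irrational.
\end{itemize}
\end{enumerate}
If none of {\rm(A)}, {\rm(B)}, {\rm(C)} holds, then $\bigcup_a\Sol_a$ is nowhere dense in $C^\ell$. If {\rm(A)} holds and some $s_j$ is irrational, then $a$ can be prescribed arbitrarily.
\end{theorem}

Thus the equation, which in \cite{CDV} holds in $B_1$, now holds in all of $\Omega_a$. The compact support obtained in \cite{CDV} has to be given up: when $M\ge1$, for instance, a compactly supported entire solution vanishes by unique continuation.

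Next we quantify Theorem \ref{T1}. The size of $u\in\Sol_a$ is measured by
\[
\|u\|_a:=\sup\Big\{|u(X)|+\sum_{h}\sum_{0<i<k_h}|\partial^i_{t_h}u(X)|\ :\ X\in\Omega_a,\ |x|\le1,\ t_1,\dots,t_l\le1\Big\}.
\]
Given an integer $r\ge1$, the \emph{cost of approximation} is
\[
\mathcal K(\epsilon):=\inf_a\ \sup_{\|f\|_{C^{\ell+r}}\le1}\ \inf\big\{\|u\|_a: u\in\Sol_a,\ \|u-f\|_{C^\ell}\le\epsilon\big\},
\]
with $\inf\varnothing=+\infty$. The arithmetic of the orders enters through
\[
q_j(R):=\min\{q\in\Z:\ q\ge1,\ \dist(q\beta_j,\Z)\le e^{-R}\}
\]
and, for $k\ge1$,
\begin{equation}\label{Phi}
\Phi(k):=\sup\Big\{L\ge k:\ \kappa\prod_{j=1}^n\min\Big\{\frac Lk,\ q_j\Big(\frac L\kappa\Big)\Big\}\le k\ \text{ for some integer }\kappa\ge1\Big\}.
\end{equation}
The function $\Phi$ is nondecreasing, and the choice $\kappa=1$ shows that $\Phi(k)\ge k^{1+1/n}$.

\begin{theorem}\label{T2}
Let $P\not\equiv0$, and let the orders be arbitrary. There are $c,C>0$ such that, for all small $\epsilon>0$,
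\[
c\,\Phi(c\,\epsilon^{-1/r})\le\log\mathcal K(\epsilon)\le C\,\Phi(C\epsilon^{-1/r}).
\]
\end{theorem}

\begin{corollary}\label{C1}
Let $P\not\equiv0$. Suppose that exactly $\nu\ge1$ of the orders $\beta_j$ are irrational, and that for some $C_0$ these satisfy $\dist(q\beta_j,\Z)\ge e^{-C_0q}$ for all integers $q\ge1$. Then, for small $\epsilon$,
\[
\exp\big(c\,\epsilon^{-(1+1/\nu)/r}\big)\le\mathcal K(\epsilon)\le\exp\big(C\epsilon^{-(1+1/\nu)/r}\big).
\]
\end{corollary}

\begin{proof}
For rational $\beta_j$ the function $q_j$ is bounded, so $\kappa=1$ gives $\Phi(k)\ge ck^{1+1/\nu}$. Conversely, in \eqref{Phi} we have $\kappa\le k$, so $q_j(L/\kappa)\ge L/(C_0k)$ for irrational $\beta_j$. Hence $(cL/k)^\nu\le k$.
\end{proof}

The hypothesis of Corollary \ref{C1} holds for every irrational which is not a Liouville number. It cannot simply be dropped. Indeed, for $n=1$ and integer $q$ we have $\Phi(q)\ge-\log\dist(q\beta_1,\Z)$, so for suitable orders the cost exceeds any prescribed rate along a sequence $\epsilon\to0$. If all the orders are rational, then $\Phi(k)=+\infty$ for large $k$.

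When Theorem \ref{T1} says that a control is needed, a very thin one suffices.

\begin{theorem}\label{T3}
Let $\Lambda_a$ be any operator \eqref{op}, with $a$ prescribed. Let $\mathcal W$ be either $\{y_j\in\omega\}$, where $\omega\subset\{|y_j|>1\}$ is an open ball, or $\{t_h\in\omega\}$, where $\omega\subset(a_h,-1)$ is an open interval. Then the admissible functions with $\Lambda_au=0$ in $\Omega_a\setminus\mathcal W$ are dense in $C^\ell$.
\end{theorem}

Two questions are not settled here: the cost when $P\equiv0$, and which initial points can be prescribed when only time orders are irrational.

Several ideas in the proofs come from elsewhere. Duality combined with exponential solutions goes back to Malgrange and Ehrenpreis. Branch points of the symbol are used for unique continuation in \cite{GR}, following Isakov, and the separation of noninteger powers underlies the entanglement principle \cite{FL,LL}. Coman and Poletsky \cite{CP} showed that polynomial inequalities on the curve $(e^z,e^{\alpha z})$ are governed by the Diophantine properties of $\alpha$; see also \cite{KL}. Our lower bound uses an auxiliary polynomial found by counting dimensions, as in transcendence theory. Theorem \ref{T3} is a short complement in the spirit of \cite{GSU,Kr}.

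Section \ref{S3} introduces the special solutions and the test functions that we need. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The appendix gives an application to the Cauchy problem. The constants $c,C>0$ may change from line to line. They depend on the operator, on $\ell$ and on $r$, but never on $a$. Since $\Lambda_a$ is real, we may approximate by complex solutions and take real parts at the end.

\section{Separated solutions and test functions}\label{S3}

\subsection{Separated solutions}

Let $E_\alpha(z)=\sum_{i\ge0}z^i/\Gamma(\alpha i+1)$ be the Mittag-Leffler function. The terms of \eqref{op} have the eigenfunctions
\[
e^{x\cdot\xi}\ \ (\xi\in\C^p),\qquad e^{\ii y_j\cdot\eta_j}\ \ (\eta_j\in\R^{m_j}),\qquad E_{\alpha_h}\big(\lambda_h(t_h-a_h)^{\alpha_h}\big)\ \ (\lambda_h\in\C),
\]
with eigenvalues $P(\xi)$, $b_j|\eta_j|^{2s_j}$ and $c_h\lambda_h$. Their product is admissible, and it is an entire solution when the eigenvalues add up to zero. Exponentials in time are recovered in the limit $a\to-\infty$.

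\begin{lemma}\label{ML}
For $\tau>0$ let $e_{\tau,a}(t):=\alpha e^{\tau a}E_\alpha(\tau^\alpha(t-a)^\alpha)$. Then $e_{\tau,a}\to e^{\tau t}$ in $C^\ell([-1,1])$ as $a\to-\infty$. Moreover $|\partial_t^ie_{\tau,a}|\le C$ on $[a,1]$ whenever $\tau\le1$ and $i<\alpha$.
\end{lemma}

\begin{proof}
We have $e_{\tau,a}(t)=e^{\tau t}g(\tau(t-a))$, where $g(z):=\alpha e^{-z}E_\alpha(z^\alpha)$. It is classical that $g(z)\to1$ as $z\to\infty$ in a small sector around the positive axis \cite[Chapter 3]{GKMR}. By the Cauchy estimates, the derivatives of $g$ tend to $0$ along this axis. Those of order $i<\alpha$ are also continuous at $0$.
\end{proof}

\begin{lemma}\label{total}
For each $h$, let $\theta_h(t_h;\lambda_h)$ be either $e^{\lambda_ht_h}$ or $E_{\alpha_h}(\lambda_h(t_h-a_h)^{\alpha_h})$. If $\varphi\in(C^\ell)^*$, then
\[
F(\xi,\eta,\lambda):=\Big\langle\varphi,\ e^{x\cdot\xi+\ii y\cdot\eta}\prod_h\theta_h(t_h;\lambda_h)\Big\rangle
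\]
is entire in $\C^N$, and $F\equiv0$ only if $\varphi=0$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $F$ are nonzero multiples of the values of $\varphi$ on the monomials in $x$, $y$ and the variables $t_h$ or $(t_h-a_h)^{\alpha_h}$. These are smooth coordinates near $\overline{B_1}$, so the polynomials in them are dense in $C^\ell$.
\end{proof}

\subsection{Test functions and a Green formula}

Let $I:=\{0,\dots,n\}$ if $P\not\equiv0$, and $I:=\{1,\dots,n\}$ otherwise. For $j\le M$ and $h\le l$ we set
\[
W_0:=P(-\partial_x),\quad W_j:=-\Delta_{y_j},\quad W_{M+h}:=-\partial_{t_h},\qquad \gamma_0:=b_0:=1,\quad\gamma_j:=s_j,\quad\gamma_{M+h}:=\alpha_h .
\]
The formal transpose of $\Lambda_a$ is then $\sigma(W)$, where
\[
\sigma(w):=\sum_{j\in I}b_jw_j^{\gamma_j}.
\]
For $j\ge1$ the powers $W_j^\mu$ are Fourier multipliers, defined with the principal branch. In the time variables they are the right-sided Liouville derivatives \cite[\S5, \S7]{SKM}.

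Let $\mathcal C$ be the positively oriented boundary of the sector $\{|\arg w|<3\pi/4\}$. For $j\ge1$, the operator $-W_j$ generates a contraction semigroup on $L^1$ (the heat semigroup, or a translation). Hence
\begin{equation}\label{res}
\|(w-W_j)^{-1}\|_{L^1\to L^1}\le\sqrt2/|w|\qquad\text{for }w\in\mathcal C .
\end{equation}
If $J'$ is an integer and $0<\mu<J'$, the Cauchy formula on the Fourier side gives
\begin{equation}\label{cauchy}
W_j^\mu=\frac1{2\pi\ii}\int_{\mathcal C}\frac{w^\mu}{(1+w)^{J'}}\,(w-W_j)^{-1}\,dw\ (1+W_j)^{J'} .
\end{equation}
So $W_j^\mu$ acts continuously on the functions whose derivatives of all orders are integrable. If $j=M+h$, it also preserves the property of vanishing for $t_h>1/2$.

Fix an even function $\vartheta\in C_c^\infty((-\frac1{2N},\frac1{2N}))$ with $\vartheta\ge0$ and $\int\vartheta=1$. Given integers $J,K\ge1$, let $\chi$ be the $K$-fold convolution of $K\vartheta(K\,\cdot)$ with itself, and let $\chi_K(X):=\prod_{i=1}^N\chi(X_i)$. Then $\chi_K$ is supported in $B_{1/2}$, and
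\begin{equation}\label{chi}
\widehat\chi(\zeta)=\widehat\vartheta(\zeta/K)^K,\qquad\|\chi^{(i)}\|_{L^1}\le(CK)^i\quad\text{for }i\le K .
\end{equation}

A \emph{generalized polynomial} is a finite sum $G=\sum g_\lambda w^\lambda$ with $g_\lambda\in\R$, $\lambda\in[0,+\infty)^I$, and $\lambda_0$ an integer if $0\in I$. We put
\[
|G|_1:=\sum|g_\lambda|,\qquad\psi[G]:=\sum_\lambda g_\lambda\Big(\prod_{j\in I}W_j^{\lambda_j+J}\Big)\chi_K .
\]
The function $\psi[G]$ is integrable, and it vanishes unless $|x|\le1/2$ and all $t_h\le1/2$. If $G$ is a polynomial, it is supported in $B_{1/2}$. We write $\psi^h[\,\cdot\,]$ for the same construction with the variable $t_h$ and the index $M+h$ omitted. For $0\le i<k_h$, let $G^{h,i}$ be obtained from $G$ by replacing each power $w_{M+h}^\mu$ by the real number
\[
v_{h,i}(\mu):=\big(W_{M+h}^{\mu+J+\alpha_h-1-i}\chi\big)(a_h).
\]
The exponent in this formula is positive. Finally, let $\Sigma_h:=\overline{\Omega_a}\cap\{t_h=a_h\}$.

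\begin{lemma}\label{green}
Let $Q$ be a polynomial with $Q=\sigma G+H$, where $G$ and $H$ are generalized polynomials. Then, for every $u\in\Sol_a$,
\begin{equation}\label{eqgreen}
\int_{B_1}u\,\psi[Q]=\int_{\Omega_a}u\,\psi[H]+\sum_{h=1}^l\sum_{i=0}^{k_h-1}c_h\int_{\Sigma_h}\partial_{t_h}^iu\ \psi^h[G^{h,i}].
\end{equation}
\end{lemma}

\begin{proof}
Consider first one time variable, with $W=-\partial_t$, $k=\lceil\alpha\rceil$ and $\mu\ge1$. The right-sided fractional integral of order $k-\alpha$ of $W^\mu\chi$ is $W^{\mu+\alpha-k}\chi$. By Fubini's theorem and $k$ integrations by parts,
\[
\int_a^\infty D^\alpha_{t,a}v\;W^\mu\chi=\int_a^\infty v^{(k)}\,W^{\mu+\alpha-k}\chi=\int_a^\infty v\,W^{\mu+\alpha}\chi-\sum_{i<k}v^{(i)}(a)\,(W^{\mu+\alpha-1-i}\chi)(a).
\]
Now $\psi[w^\lambda]$ is a product of functions of the separate groups of variables. We cut off its factors in the variables $y_j$, multiply it by $\Lambda_au=0$ and integrate over $\Omega_a$. For the Caputo terms we use the formula above. The other operators are moved onto the test function for fixed $t$. We then remove the cutoffs, using \eqref{cauchy} and the boundedness of $u$ and $\partial^i_{t_h}u$. After summing over $\lambda$, we find that $\int_{\Omega_a}u\,\psi[\sigma G]$ equals the double sum in \eqref{eqgreen}.
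\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{A uniqueness result which implies density}

\begin{lemma}\label{mono}
Let $\mathfrak p$ be a nonconstant polynomial in one variable, let $b\ne0$, and let $\beta>0$ be irrational. Let $F$ be entire in $\C^2$, with $F(z,\rho)=0$ whenever $\rho>0$ and $\mathfrak p(z)+b\rho^\beta=0$. Then $F\equiv0$.
\end{lemma}

\begin{proof}
The function $R(\mu,\rho):=\prod_{\mathfrak p(z)=\mu}F(z,\rho)$, where roots are counted with multiplicity, is symmetric in the roots and hence entire. The entire function $v\mapsto R(-be^{\beta v},e^v)$ vanishes on $\R$, so it vanishes on $\C$. Taking $v=\log\rho+2\pi\ii q$ with $\rho>0$, we get
\[
R(-b\rho^\beta e^{2\pi\ii q\beta},\rho)=0\qquad\text{for all }q\in\Z .
\]
These are infinitely many points of a circle, so $R(\cdot,\rho)\equiv0$. Then $F(\cdot,\rho)$ has a zero in each fibre of $\mathfrak p$, hence uncountably many zeros. So $F(\cdot,\rho)\equiv0$ for every $\rho>0$.
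\end{proof}

When $P\not\equiv0$, we fix $\mathbf e\in\R^p$ at which the top degree part of $P$ does not vanish. For every $\xi_0$, the polynomial $z\mapsto P(\xi_0+z\mathbf e)$ then has degree $d:=\deg P\ge1$, and its leading coefficient does not depend on $\xi_0$.

To prove density we distinguish four cases. The first two exhaust (A).

\begin{proof}[Case 1: some $\beta_{j_*}$ is irrational, and either $P\not\equiv0$ or there is a Caputo term of index other than $j_*$]
Fix any $a$. If $j_*\le M$, let $Y$ be the closure in $C^\ell$ of the complex span of $\Sol_a$. If $j_*=M+h_*$, let $Y$ be the closed subspace of the functions whose distance from that span tends to $0$ as $a_{h_*}\to-\infty$. We have to show that a functional $\varphi$ which annihilates $Y$ is zero.

Form $F$ as in Lemma \ref{total}, with an exponential in $t_{h_*}$ (if $j_*>M$) and Mittag-Leffler functions in the other time variables. Write $\eta_{j_*}=\rho\omega$ with $\omega$ a real unit vector, or $\lambda_{h_*}=\rho$. If $P\not\equiv0$, write $\xi=\xi_0+z\mathbf e$. Otherwise let $z$ be the parameter $\lambda_h$ of the other Caputo term. Freeze all the remaining parameters at arbitrary real values.

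The sum of the eigenvalues now has the form $\mathfrak p(z)+b_{j_*}\rho^{\beta_{j_*}}$, with $\mathfrak p$ nonconstant. When it vanishes and $\rho>0$, the corresponding product lies in $Y$; if $j_*>M$ this follows from Lemma \ref{ML}. Lemma \ref{mono} gives $F\equiv0$, so $\varphi=0$. When $j_*\le M$ the point $a$ was never moved, which proves the last assertion of Theorem \ref{T1}.
\end{proof}

\begin{proof}[Case 2: $P\equiv0$, $l=1$, $M\ge1$, $\alpha:=\alpha_1$ is irrational and all the $s_j$ are rational]
Define $Y$ and $F$ as in Case 1, with $h_*=1$. Fix real $\xi,\eta_2,\dots,\eta_M$ and a real unit vector $\omega$. Let $\mu:=\sum_{j=2}^Mb_j|\eta_j|^{2s_j}$. For $v\in\C$ consider
\[
e^{x\cdot\xi+\ii y\cdot\eta}E_\alpha\big(\lambda(v)(t-a)^\alpha\big),\qquad\eta_1:=e^v\omega,\quad\lambda(v):=-(b_1e^{\beta_1v}+\mu)/c_1 .
\]
This is an entire function of $v$ with values in $C^\ell$, and it is an entire solution when $v$ is real. By the Hahn--Banach theorem, it lies in the closed complex span of $\Sol_a$ for every $v\in\C$.

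If $\lambda(v)=\rho^\alpha$ with $\rho>0$, Lemma \ref{ML} then gives $e^{x\cdot\xi+\ii y\cdot\eta+\rho t}\in Y$. Write $\beta_1=q'/q$ and $z=e^{v/q}$. We have shown that $F$, evaluated at $\eta_1=z^q\omega$ and $\lambda_1=\rho$, vanishes whenever $\rho>0$ and $b_1z^{q'}+\mu+c_1\rho^\alpha=0$; the case $z=0$ follows by continuity. Lemmas \ref{mono} and \ref{total} give $\varphi=0$.
\end{proof}

In the last two cases, let $\varphi$ annihilate the entire solutions. We fix $\xi$ and real unit vectors $\omega_j$, put $\eta_j=\rho_j\omega_j$, and regard $F$ as an entire function of $\rho\in\C^M$. It vanishes on
\[
Z:=\Big\{\rho\in(0,+\infty)^M:\ \sum_jb_j\rho_j^{\beta_j}=0\Big\},
\]
and we have to show that $F\equiv0$.

\begin{proof}[Case 3: condition {\rm(B)}]
Suppose that $\beta_1$ is irrational. Let $\rho\in Z$ and $A_j:=b_j\rho_j^{\beta_j}$. Since $M\ge3$, there is $A'\in\R^M$ with $\sum A_j'=0$, $A_1'\ne0$, and $A'_j/A_j\ne A'_1/A_1$ for all $j\ge2$. The curve
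\[
\rho_j(z):=\rho_j\,(1+zA_j'/A_j)^{1/\beta_j}
\]
lies in $Z$ for small real $z$. Continue the identity $F(\rho(z))=0$ along a loop which winds $q$ times around $-A_1/A_1'$ and does not wind around the other branch points. We get $F(e^{2\pi\ii q/\beta_1}\rho_1,\rho_2,\dots,\rho_M)=0$ for all $q$, and so $F(\cdot,\rho_2,\dots,\rho_M)\equiv0$. By the sign assumption, the points $(\rho_2,\dots,\rho_M)$ obtained in this way fill a nonempty open subset of $\R^{M-1}$. Hence $F\equiv0$.
\end{proof}

\begin{proof}[Case 4: condition {\rm(C)}]
Here $Z=\{\rho_2=c\rho_1^{s_1/s_2}\}$, and Lemma \ref{mono} applies with $\mathfrak p(z)=z$.
\end{proof}

\subsection{Obstructions to density, and completion of the proof}

If (A), (B) and (C) all fail, we are in one of the following three cases. In the first two, we show that all entire solutions solve one nontrivial differential equation with constant coefficients. They then lie in a proper closed subspace of $C^\ell$.

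\begin{proof}[Case 5: $\Lambda_a$ is a single Caputo term]
The fractional integral is injective, so $\partial_{t_1}^{k_1}u=0$.
\end{proof}

\begin{proof}[Case 6: $P\equiv0$, $l=0$, and either all the $b_j$ have the same sign, or $M=2$ and $s_1/s_2=q'/q$]
Fix $x$. The bounded function $u(x,\cdot)$ satisfies $u*(\Lambda_a\psi)=0$ for all $\psi\in C_c^\infty(\R^m)$, and $\Lambda_a\psi\in L^1$. By \cite[Theorem 9.3]{Ru}, $\widehat u$ is supported in the common zero set of the Fourier transforms of the functions $\Lambda_a\psi$, that is, in $\{\sum b_j|\eta_j|^{2s_j}=0\}$.

A nonzero polynomial $R$ vanishes on this set: we take $R=|\eta|^2$ if the signs agree, and $R=|\eta_1|^{2q'}-c|\eta_2|^{2q}$ otherwise. The distribution $\widehat u$ has order at most $m+1$. Hence it annihilates the test functions whose derivatives up to that order vanish on its support \cite[Theorem 2.3.3]{Ho}. Therefore $R^{m+2}\widehat u=0$.
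\end{proof}

\begin{proof}[Case 7: $n_*\ge2$ and all the orders are rational]
Take $J=K=1$, and let $q$ be a common denominator of the $\gamma_j$. Let $\mathcal Q_k$ be the space of real polynomials in $(w_j)_{j\in I}$ of degree at most $k$ in each variable. It has dimension $(k+1)^{n_*}$.

We regard $Q\in\mathcal Q_k$ and $\sigma$ as polynomials in the variables $w_j^{1/q}$, $j\ge1$, and in $w_0$ if $0\in I$. We divide $Q$ by $\sigma$ with respect to the variable of index $\min I$, in which $\sigma$ has constant leading coefficient. This gives $Q=\sigma G+H$, where $G$ and $H$ are linear in $Q$ and have degree at most $Ck$. Moreover $H$ has degree at most $C$ in the variable of the division. So $H$ and the $G^{h,i}$ are combinations of at most $Ck^{n_*-1}$ fixed monomials.

For $f\in C^\ell$, let $\mathcal Lf\in\mathcal Q_k^*$ be the functional $Q\mapsto\int f\,\psi[Q]$. Let $u\in\Sol_a$. By \eqref{eqgreen}, $\mathcal Lu$ is the value of a polynomial map, independent of $u$ and $a$, at the following numbers:
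\begin{itemize}
\item the integrals in \eqref{eqgreen} which correspond to the fixed monomials;
\item at most $Ck$ values $v_{h,i}(\mu)$.
\end{itemize}
There are at most $Ck^{n_*-1}$ such numbers, which is less than $\dim\mathcal Q_k$ for $k$ large. Hence $\mathcal L(\bigcup_a\Sol_a)$ lies in a proper algebraic subset $\mathcal Z$ of $\mathcal Q_k^*$.

The symbols of the $W_j$ are nonconstant polynomials in disjoint groups of variables, so $Q\mapsto\psi[Q]$ is injective. Thus $\mathcal L:C^\ell\to\mathcal Q_k^*$ is continuous, linear and onto, and $\mathcal L^{-1}(\mathcal Z)$ is closed and nowhere dense.
\end{proof}

The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}\label{S5}

Throughout this section $P\not\equiv0$.

\subsection{Choice of the interpolation nodes}

The upper bound is a quantitative form of Lemma \ref{mono}, in which we turn $\iota_j$ times around the $j$th branch point. For $\iota\in\Z^n$ let $\mathfrak d(\iota):=\max_j\dist(\iota_j\beta_j,\Z)$.

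\begin{lemma}\label{nodes}
Let $\bar k$ and $T$ be large integers with $\bar kT>\Phi(\bar k)$. There is a set $\mathcal M\subset\{0,\dots,T-1\}^n$ with $\bar k\le\#\mathcal M<2\bar k$ such that
\[
\prod_{\iota'\in\mathcal M\setminus\{\iota\}}\mathfrak d(\iota-\iota')\ge e^{-C\bar kT}\qquad\text{for all }\iota\in\mathcal M .
\]
\end{lemma}

\begin{proof}
By \eqref{Phi},
\begin{equation}\label{nonadm}
\kappa\prod_j\min\{T,q_j(\bar kT/\kappa)\}>\bar k\qquad\text{for all integers }\kappa\ge1 .
\end{equation}
In particular $T^n>\bar k$. Let $\bar q_j:=\min\{T,q_j(T)\}$. If $\bar q_j<T$, let $R_j:=-\log\dist(\bar q_j\beta_j,\Z)\in[T,+\infty]$. Otherwise let $R_j:=T$. We claim that, for integers $0<q<T$,
\begin{equation}\label{sep}
\dist(q\beta_j,\Z)\ge e^{-T}\ \text{ if }\bar q_j\nmid q,\qquad\dist(q\beta_j,\Z)\ge e^{-R_j}\ \text{ if }\bar q_j\mid q .
\end{equation}
This is clear if $\bar q_j=T$. Otherwise $\beta_j$ is at distance $e^{-R_j}/\bar q_j$ from a fraction with denominator $\bar q_j$, which is in lowest terms by minimality. So $\dist(q\beta_j,\Z)$ is at least $1/T-Te^{-T}$ in the first case, and equals $(q/\bar q_j)e^{-R_j}$ in the second. This proves \eqref{sep}.

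Relabel the indices so that $R_1\le\dots\le R_n$. We take for $\mathcal M$ a box $\prod_j\{0,\dots,T_j-1\}$, built as follows. Start with all $T_j=1$, and increase one side by one unit at a time. First bring the sides up to $\bar q_1,\dots,\bar q_n$. Then bring $T_1$ up to $T$, then $T_2$ up to $T$, and so on. Stop as soon as $\#\mathcal M\ge\bar k$. Each step at most doubles $\#\mathcal M$, so $\#\mathcal M<2\bar k$.

Suppose that $T_j>\bar q_j$. Then $T_i=T$ for $i<j$, and $T_i\ge\bar q_i$ for all $i$. Also
\[
N_j:=T^{j-1}\prod_{i\ge j}\bar q_i<\bar k,
\]
since $N_j$ is the size of an earlier box. Let $\kappa:=\lfloor\bar k/N_j\rfloor$. If $R_j\ge\bar kT/\kappa$, then $\min\{T,q_i(\bar kT/\kappa)\}\le\bar q_i$ for all $i\ge j$. The left side of \eqref{nonadm} would then be at most $\kappa N_j\le\bar k$, which is false. Hence $R_j<\bar kT/\kappa\le2TN_j$.

Now fix $\iota\in\mathcal M$. The factors $\mathfrak d(\iota-\iota')\ge e^{-T}$ have product at least $e^{-2\bar kT}$. For any other $\iota'$, \eqref{sep} shows that $\bar q_i$ divides $\iota_i-\iota_i'$ for every $i$. Let $j$ be the first index with $\iota_j\ne\iota'_j$. Then $T_j>\bar q_j$, and $\mathfrak d(\iota-\iota')\ge e^{-R_j}\ge e^{-2TN_j}$. For a given $j$, the number of these $\iota'$ is at most
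\[
\prod_{i\ge j}\lceil T_i/\bar q_i\rceil\le2^n\,\#\mathcal M/N_j\le2^{n+1}\bar k/N_j .
\]
The claim follows.
\end{proof}

\subsection{Propagation of smallness from the characteristic set}

Let $\bar b:=1+\sum_{j=1}^n|b_j|$. Choose $R_0$ such that $|\xi_0+z\mathbf e|\le R_0$ whenever $|\xi_0|\le1$ and $|P(\xi_0+z\mathbf e)|\le\bar b$. Let $V$ be the set of the points $\zeta=(\xi,\ii\eta,\tau)$ with $\xi\in\C^p$, $|\xi|\le R_0$, $\eta$ real, $|\eta_j|\le1$, $0<\tau_h\le1$, and
\[
P(\xi)+\sum_jb_j|\eta_j|^{2s_j}+\sum_hc_h\tau_h^{\alpha_h}=0 .
\]

\begin{lemma}\label{pivot}
There is $C_*$ with the following property. Let $k$ be a large integer with $\Phi(C_*k)<+\infty$. Let $\varphi\in(C^\ell)^*$ have norm at most $1$, and let $F(\zeta):=\langle\varphi,e^{X\cdot\zeta}\rangle$. If
\[
\mathfrak e:=\sup_V|F|\le e^{-C_*\Phi(C_*k)},
\]
then $|\langle\varphi,X^\iota\rangle|\le k^{-k}$ for all multi-indices with $|\iota|\le k$.
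\end{lemma}

\begin{proof}
Let $\bar k:=C_1k$. The integer $C_1$ is chosen at the end, and the constants in Steps 1--3 do not depend on it. Set
\[
T:=\lfloor\Phi(\bar k)/\bar k\rfloor+1,\qquad\delta:=\exp\big(-(1+2\pi\max_j\beta_j)\,T\big).
\]
Then $T\ge k^{1/n}$ and $\Phi(\bar k)<\bar kT\le2\Phi(\bar k)$. Let $\mathcal M$ be given by Lemma \ref{nodes}. Note that $F$ is bounded on bounded sets, uniformly in $\varphi$.

\emph{Step 1: turning around the branch points.} Fix $|\xi_0|\le1$ and real unit vectors $\omega_j$. For $i=1,\dots,d$ and $(\mu,\rho)\in\C\times\C^n$ let
\[
S_i(\mu,\rho):=\sum_{z:\ P(\xi_0+z\mathbf e)=\mu}F(\xi_0+z\mathbf e,\ \ii\rho_1\omega_1,\dots,\ii\rho_M\omega_M,\ \rho_{M+1},\dots,\rho_n)^i ,
\]
where roots are counted with multiplicity. This function is entire, and it is bounded by $C$ when $|\mu|\le\bar b$ and all $|\rho_j|\le1$. Hence
\[
g(v):=S_i\Big(-\sum_{j=1}^nb_je^{\beta_jv_j},\,e^{v_1},\dots,e^{v_n}\Big)
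\]
satisfies $|g|\le C$ when all $\operatorname{Re}v_j\le0$, and $|g|\le C\mathfrak e$ on $(-\infty,0]^n$. We apply the two constants theorem in the two left quadrants, one variable at a time. With $\theta:=2^{-n}$, this gives $|g(v)|\le C\mathfrak e^\theta$ when $|\operatorname{Im}v_j|\le-\operatorname{Re}v_j$ for all $j$.

Let now $\rho_j>0$ be such that $A_j:=\rho_j^{\beta_j}\in[\delta,2\delta]$. Then $-\log\rho_j\ge2\pi T$, so we may take $v_j=\log\rho_j+2\pi\ii\iota_j$ with $\iota\in\mathcal M$. We obtain
\begin{equation}\label{smallnodes}
|S_i(\mu_\iota,\rho)|\le C\mathfrak e^\theta,\qquad\text{where }\mu_\iota:=-\sum_jb_jA_je^{2\pi\ii\iota_j\beta_j}.
\end{equation}

\emph{Step 2: interpolation.} For $\iota\ne\iota'$, the difference $\mu_\iota-\mu_{\iota'}$ is a linear form in $A$, whose largest coefficient has modulus comparable to $\mathfrak d(\iota-\iota')>0$. So the set of $A\in[\delta,2\delta]^n$ with $|\mu_\iota-\mu_{\iota'}|<2\delta^2\mathfrak d(\iota-\iota')$ has measure at most $C\delta^{n+1}$. There are at most $T^{2n}$ pairs, and $T^{2n}\delta$ is small. Hence some $A^*\in[\frac54\delta,\frac74\delta]^n$ avoids all these sets. It follows that
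\[
|\mu_\iota-\mu_{\iota'}|\ge\delta^2\,\mathfrak d(\iota-\iota')\qquad\text{whenever }\max_j|A_j-A^*_j|\le\delta^3 .
\]
For such $A$, we interpolate $S_i(\cdot,\rho)$ at the nodes $\mu_\iota$, which have modulus at most $C\delta$. We bound the Lagrange polynomial by \eqref{smallnodes} and Lemma \ref{nodes}, and the remainder by Hermite's formula on the unit circle. For $|\mu|\le\delta$ this gives
\[
|S_i(\mu,\rho)|\le C\bar k\,\mathfrak e^\theta\,\delta^{-4\bar k}e^{C\bar kT}+C(C\delta)^{\bar k}\le\delta^{\bar k/2},
\]
provided that $\mathfrak e\le e^{-C_2\bar kT}$ with $C_2$ large.

By Newton's identities, each of the $d$ values of $F$ which appear in $S_1,\dots,S_d$ is then at most $C\delta^{\bar k/(2d)}$ in modulus. If $|\xi_0|\le\delta^2$, then $|P(\xi_0)|\le\delta$, and we may take $\mu=P(\xi_0)$ and the root $z=0$. Therefore
\[
|F(\xi,\ii\eta,\tau)|\le C\delta^{\bar k/(2d)}
\]
for all real $(\xi,\eta,\tau)$ such that $|\xi|\le\delta^2$ and $\rho=(|\eta_1|,\dots,|\eta_M|,\tau)$ has positive entries with $|\rho_j^{\beta_j}-A_j^*|\le\delta^3$.

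\emph{Step 3: back to the origin.} For suitable $0<c_3<C_3$, this set of points contains a real cube of half-side $\delta^{C_3}$, whose centre has all coordinates at most $\delta^{c_3}$ in modulus.

Suppose that $g$ is holomorphic and bounded by $1$ in the unit disc, and that $|g|\le\varsigma\le1$ on $[-\delta^{C_3},\delta^{C_3}]$. The two constants theorem gives $|g(z)|\le\varsigma^{c}$ for $|z|\le\delta^{C_3}/2$. The three circles theorem then gives $|g(z)|\le\varsigma^{c'}$ for $|z|\le2\delta^{c_3}$, with $c'>0$ independent of $\delta$.

We apply this fact in each variable, around the centre of the cube. It shows that $|F|\le C\delta^{c_4\bar k}$ on the polydisc of radius $\delta^{c_3}$ centred at $0$. Choose $C_1$ with $c_4C_1\ge c_3+1$. For $|\iota|\le k$, the Cauchy estimates give
\[
|\langle\varphi,X^\iota\rangle|=|\partial^\iota F(0)|\le Ck^k\delta^{c_4\bar k-c_3k}\le Ck^k\delta^k\le k^{-k},
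\]
since $\delta\le\exp(-k^{1/n})$. We take $C_*:=\max\{C_1,2C_2\}$.
\end{proof}

\subsection{Proof of the upper bound}

Let $k$ be a large integer. We may assume that $B:=e^{C_*\Phi(C_*k)}$ is finite. Let $\|f\|_{C^{\ell+r}}\le1$. By the simultaneous Jackson theorem \cite{BBL}, there is a polynomial $f_k$ of degree at most $k$ with $\|f-f_k\|_{C^\ell}\le Ck^{-r}$. Since $|f_k|\le C$ in $B_1$, the moduli of its coefficients add up to at most $C^k$. Hence, for every $\varphi$ of norm at most $1$,
\[
|\langle\varphi,f\rangle|\le Ck^{-r}+B\sup_V|F| .
\]
Indeed, this follows from Lemma \ref{pivot} if $B\sup_V|F|\le1$, and it is trivial otherwise. By the Hahn--Banach theorem, $f$ is within distance $Ck^{-r}$ of a finite sum $\sum_iz_ie^{X\cdot\zeta_i}$ with $\zeta_i\in V$ and $\sum_i|z_i|\le B$.

In this sum we replace each $e^{\tau_ht_h}$ by $e_{\tau_h,a_h}(t_h)$, and we take the real part. By Lemma \ref{ML}, if all the $a_h$ are negative enough, we obtain $u\in\Sol_a$ with $\|u-f\|_{C^\ell}\le Ck^{-r}$ and $\|u\|_a\le CB$. The unit ball of $C^{\ell+r}$ has a finite $k^{-r}$-net in $C^\ell$, so one $a$ serves for all $f$. Thus $\mathcal K(Ck^{-r})\le CB$, which is the upper bound. \qed

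\subsection{Two auxiliary results towards the lower bound}

Let $k_0$ be large. Take $L\ge k_0^{1+1/n}$ and an integer $\kappa\ge1$ such that
\begin{equation}\label{adm}
\kappa\prod_{j=1}^nd_j\le k_0,\qquad\text{where }d_j:=\min\{L/k_0,\ q_j(L/\kappa)\}\ge1 .
\end{equation}
By \eqref{Phi}, the supremum of such $L$ is $\Phi(k_0)$. Let $k\ge k_0$ be an integer. For $I'\subset\{1,\dots,n\}$ and $w\in\mathcal C^{I'}$ we write
\[
\sigma_{I'}(w):=\sum_{j\in I'}b_jw_j^{\gamma_j},\qquad\|\log w\|:=\sum_{j\in I'}|\log w_j| .
\]

\begin{lemma}\label{siegel}
Consider the real polynomials $\widetilde Q(w_0,(w_j)_{j\in I'})$ of degree at most $k$ in each variable. There is a subspace of codimension at most $Ck_0k^{\#I'}$ on which $R(w):=\widetilde Q(-\sigma_{I'}(w),w)$ satisfies
\begin{equation}\label{Rsmall}
|R(w)|\le C^k\,|\widetilde Q|_1\,e^{-L}\,e^{Ck\|\log w\|}\qquad\text{on }\mathcal C^{I'}.
\end{equation}
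\end{lemma}

\begin{proof}
Call $j\in I'$ \emph{resonant} if $d_j=q_j(L/\kappa)$. For such $j$ there is a nonnegative $\gamma_j'\in(2d_j)^{-1}\Z$ with $|\gamma_j-\gamma_j'|\le e^{-L/\kappa}$. For the other $j$, let $\gamma'_j:=\gamma_j$. Then $\sigma':=\sum_{j\in I'}b_jw_j^{\gamma_j'}$ satisfies
\[
|\sigma'-\sigma_{I'}|\le Ce^{-L/\kappa}e^{C\|\log w\|}.
\]
By Taylor's formula,
\[
R=\sum_{i=0}^kR_i\,(\sigma'-\sigma_{I'})^i,\qquad R_i:=\frac1{i!}\,\partial_{w_0}^i\widetilde Q(-\sigma'(w),w)=\sum_\lambda g_{i,\lambda}w^\lambda .
\]
Here the exponents lie in $[0,Ck]$, and $|R_i|_1\le C^k|\widetilde Q|_1$. So the terms with $i\ge\kappa$ satisfy \eqref{Rsmall}.

Let $i<\kappa$. Split $\lambda=(\lambda',\lambda'')$ and $w=(w',w'')$ into resonant and nonresonant components, and let $L':=\lceil L\rceil$. We impose the linear conditions
\[
\sum_{\lambda''}g_{i,(\lambda',\lambda'')}\,(\lambda'')^\iota=0\qquad\text{for all }\lambda'\text{ and all multi-indices with }|\iota|<L' .
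\]
Each resonant exponent takes at most $Ckd_j$ values. For nonresonant $j$, the index $\iota_j$ takes at most $L'\le2kd_j$ values. By \eqref{adm}, the total number of conditions is at most $C\kappa\prod_{j\in I'}(kd_j)\le Ck_0k^{\#I'}$.

Under these conditions, $R_i$ does not change if we replace each factor $e^z$, $z:=\lambda''\cdot\log w''$, by its Taylor remainder $e^z-\sum_{\iota<L'}z^\iota/\iota!$. Since $(e|z|)^{L'}/L'!\le e^{e|z|}$, this remainder has modulus at most
\[
\frac{|z|^{L'}}{L'!}\,e^{|z|}\le e^{-L}e^{4|z|}.
\]
As $|z|\le Ck\|\log w\|$, the terms with $i<\kappa$ also satisfy \eqref{Rsmall}.
\end{proof}

We now fix the parameters of the test functions as $J:=C_5k$ and $K:=C_6J$, with $C_5$ and $C_6$ integers. We choose $C_5$ so that $J-1$ exceeds the number $Ck$ in the last exponential of \eqref{Rsmall}, as well as $k(1+\gamma_j)+\gamma_j$ for every $j$. We choose $C_6:=4d+20$. As before, $\mathcal Q_k$ is the space of real polynomials in $w_0,\dots,w_n$ of degree at most $k$ in each variable.

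\begin{lemma}\label{target}
Let $k$ be large, and let $Q\in\mathcal Q_k$ with $|Q|_1=1$. There is $f$ with $\|f\|_{C^{\ell+r}}\le1$ such that $\int u\,\psi[Q]\ge C^{-k}$ for every smooth $u$ with $\|u-f\|_{C^\ell}\le ck^{-r}$.
\end{lemma}

\begin{proof}
Let $\psi:=\psi[Q]$. Then $\widehat\psi(\zeta)=\Pi(\zeta)\prod_i\widehat\vartheta(\zeta_i/K)^K$, where $\Pi$ is $Q(w)\prod_jw_j^J$ evaluated at the symbols of the $W_j$. The polynomial $\Pi$ has degree at most $K/2$ in each variable. Let $\mathfrak m:=\max_{[-K,K]^N}|\Pi|$. The Bernstein--Walsh inequality for an interval, used in each variable, gives
\begin{equation}\label{BW}
|\Pi(\zeta)|\le\mathfrak m\prod_i(1+2|\zeta_i|/K)^{K/2}\qquad\text{for }\zeta\in\C^N .
\end{equation}
The symbols map a fixed ball of $\C^N$ onto a set which contains the torus $\{|w_j|=1\text{ for all }j\}$. Hence $|Q|\le C\mathfrak m$ on this torus, and so $\mathfrak m\ge ck^{-n-1}$.

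Let $\|\psi\|_*:=\sup\{\int\psi g:\ g\in C_c^\infty(B_1),\ \|g\|_{C^\ell}\le1\}$. We test $\psi$ against plane waves multiplied by a fixed cutoff equal to $1$ in $B_{1/2}$. Since $\widehat\vartheta\ge1/2$ on $[-1,1]$, we find
\begin{equation}\label{star}
\|\psi\|_*\ge cK^{-\ell}2^{-NK}\mathfrak m\ge C^{-k}.
\end{equation}
The function $\prod_i(1+2|\zeta_i|)^{1/2}|\widehat\vartheta(\zeta_i)|$ is integrable on $\R^N$, and it is at most $4^{-N}$ outside some fixed ball $B_{R_1}$. By \eqref{BW} and \eqref{star},
\begin{equation}\label{tail}
\int_{|\zeta|\ge R_1K}|\widehat\psi|\le CK^N4^{-NK}\mathfrak m\le CK^{N+\ell}2^{-NK}\|\psi\|_* .
\end{equation}

Take $g$ as in the definition of $\|\psi\|_*$ with $\int\psi g\ge\frac34\|\psi\|_*$. Fix an even $\Theta\in C_c^\infty(\R^N,[0,1])$ equal to $1$ in $B_{R_1}$, and define $g_K$ by $\widehat{g_K}=\Theta(\cdot/K)\,\widehat g$. Then $\|g_K\|_{C^{\ell+r}}\le C'K^r$. Since $|\widehat g|\le C$, \eqref{tail} gives $\int\psi g_K\ge\frac12\|\psi\|_*$. With $f:=g_K/(C'K^r)$ we get
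\[
\int u\psi\ge\big(ck^{-r}-C\|u-f\|_{C^\ell}\big)\|\psi\|_*,
\]
and \eqref{star} concludes the proof.
\end{proof}

\subsection{Proof of the lower bound}

Fix $a$. Let $I_*:=\{1,\dots,n\}$ and $I_h:=I_*\setminus\{M+h\}$, so that $\sigma=w_0+\sigma_{I_*}$. For $Q\in\mathcal Q_k$, division with respect to $w_0$ gives
\[
Q=\sigma G+H,\qquad H=Q(-\sigma_{I_*}(w),w_1,\dots,w_n).
\]
Here $G$ is a polynomial in $w_0,\sigma_{I_*},w_1,\dots,w_n$, of degree at most $k$ in each of them. Expanding the powers of $\sigma_{I_*}=\sigma_{I_h}+c_hw_{M+h}^{\alpha_h}$, we can write
\[
G^{h,i}=\sum_{i'=0}^kw_0^{i'}\,\widetilde Q_{h,i,i'}\big(-\sigma_{I_h}(w),(w_j)_{j\in I_h}\big).
\]
The polynomials $\widetilde Q_{h,i,i'}$ have degree at most $k$ in each variable, and depend linearly on $Q$. For $0\le\mu\le2J$, \eqref{chi} gives
\[
\|W_{M+h}^\mu\chi\|_{L^\infty}\le\int_\R|\zeta|^\mu\min\{1,CK/|\zeta|\}^K\,d\zeta\le k^{Ck}.
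\]
This bounds all the numbers $v_{h,i}$ that occur. So $|\widetilde Q_{h,i,i'}|_1\le k^{Ck}|Q|_1$, uniformly in $a$.

We require that $Q$ (with $I'=I_*$) and every $\widetilde Q_{h,i,i'}$ (with $I'=I_h$) belong to the subspaces of Lemma \ref{siegel}. This imposes at most $Ck_0k^n$ linear conditions on $Q$, whereas $\dim\mathcal Q_k=(k+1)^{n+1}$. We take $k:=\lceil C_7k_0\rceil$ with $C_7$ large. Then there is such a $Q$ with $|Q|_1=1$.

The exponents of $H$ lie in $[0,J)$. By \eqref{cauchy},
\[
\psi[H]=\frac1{(2\pi\ii)^n}\int_{\mathcal C^n}H(w)\prod_{j=1}^n\frac{w_j^J}{(1+w_j)^{2J}}(w_j-W_j)^{-1}\,dw\ \ W_0^J\prod_{j=1}^n(1+W_j)^{2J}\chi_K .
\]
On $\mathcal C$ we have $|w^J(1+w)^{-2J}|\le C^Je^{-J|\log w|}$. Together with \eqref{Rsmall} and \eqref{res}, this shows that the integral is an operator of norm at most $C^ke^{-L}$ on $L^1$. By \eqref{chi}, the function to which it is applied has $L^1$ norm at most $k^{Ck}$. Hence $\|\psi[H]\|_{L^1}\le k^{Ck}e^{-L}$. The same argument, applied to each term of $G^{h,i}$ with $W_0^{J+i'}$ in place of $W_0^J$, gives $\|\psi^h[G^{h,i}]\|_{L^1}\le k^{Ck}e^{-L}$. By Lemma \ref{green},
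\[
\Big|\int u\,\psi[Q]\Big|\le k^{Ck}e^{-L}\,\|u\|_a\qquad\text{for all }u\in\Sol_a .
\]

Let $f$ be given by Lemma \ref{target}. Every $u\in\Sol_a$ with $\|u-f\|_{C^\ell}\le ck^{-r}$ satisfies
\[
\|u\|_a\ge k^{-Ck}e^L\ge e^{L/2},
\]
because $L\ge k_0^{1+1/n}$ and $k_0$ is large. The constants do not depend on $a$ or $L$. Taking the supremum over $L$, we get $\log\mathcal K(ck^{-r})\ge\frac12\Phi(k_0)$. This completes the proof of Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

Let $\mathcal A$ be the operator $(-\Delta)^s$ or $D^\alpha_{t,a}$ acting on the variable which defines $\mathcal W$. We claim that the following holds for every $\mu\in\R$:
\begin{quote}
if a distribution $\varphi$ in that variable, supported in the closed unit ball, annihilates all admissible $v$ with $(\mathcal A+\mu)v=0$ outside $\omega$, then $\varphi=0$.
\end{quote}
This implies the theorem. Indeed, let $U$ be a product of eigenfunctions in the other variables, with real parameters. For a suitable real $\mu$, the functions $vU$ solve the equation outside $\mathcal W$. By the claim, a functional which annihilates all of them annihilates $gU$ for every smooth $g$. As $U$ is arbitrary, the functional is zero by Lemma \ref{total}.

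\begin{proof}[Proof of the claim for $\mathcal A=(-\Delta)^s$]
Let $\mu_0:=\max\{-\mu,0\}^{1/s}$, and let $J>s$ be an integer. The even multiplier
\[
\mathfrak n(\eta):=\frac{(|\eta|^2-\mu_0)^J}{|\eta|^{2s}+\mu}
\]
is locally bounded, has polynomial growth, and is nonzero almost everywhere. For $g\in C_c^\infty(\omega)$, the function $v=\mathfrak n(D)g$ is admissible, and $(\mathcal A+\mu)v=(-\Delta-\mu_0)^Jg$ vanishes outside $\omega$. Hence $\psi:=\mathfrak n(D)\varphi$ vanishes in $\omega$, and so does $\mathcal A\psi=(-\Delta-\mu_0)^J\varphi-\mu\psi$.

We recall \cite[Theorem 1.2]{GSU}: if $0<s'<1$, $w$ belongs to $H^{-R}$ for some $R$, and $w=(-\Delta)^{s'}w=0$ in a nonempty open set, then $w=0$. We apply this to $w=(-\Delta)^{\lfloor s\rfloor}\psi$. It follows that $\widehat\varphi=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of the claim for $\mathcal A=D^\alpha_{t,a}$]
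Let
\[
\mathcal E(t):=\sum_{i\ge1}\frac{(-\mu)^{i-1}\,t^{\alpha i-1}}{\Gamma(\alpha i)}\quad\text{for }t>0,\qquad\mathcal E(t):=0\quad\text{for }t\le0 .
\]
This function is analytic for $t>0$. For large real $z$, its Laplace transform converges absolutely and equals $(z^\alpha+\mu)^{-1}$. For $g\in C_c^\infty(\omega)$, the function $v=\mathcal E*g$ is smooth, vanishes near $a$, and solves $(\mathcal A+\mu)v=g$.

Hence $\psi:=\varphi*\mathcal E(-\,\cdot)$ vanishes in $\omega$. It is analytic in $(-\infty,-1)$ and vanishes in $(1,+\infty)$, so it is supported in $[-1,1]$. For large real $z$,
\[
\langle\varphi,e^{zt}\rangle=(z^\alpha+\mu)\,\langle\psi,e^{zt}\rangle .
\]
Both pairings are entire in $z$, while $z^\alpha$ changes after a turn around the origin. So both vanish identically, and $\varphi=0$.
\end{proof}

\appendix
\section{An application}

\begin{example}[The Cauchy problem for the fractional heat equation]
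Let $s\in(0,1)$ be irrational, let $B_1$ be the unit ball of $\R^m\times\R$, and let $f\in C^\ell$ and $\epsilon>0$. Then there is $u_0\in C_c^\infty(\R^m)$ such that the solution of
\[
\partial_tu+(-\Delta)^su=0\ \text{ in }\R^m\times(-2,+\infty),\qquad u(\cdot,-2)=u_0,
\]
satisfies $\|u-f\|_{C^\ell}<\epsilon$.

Indeed, Case 1 of Section \ref{S4}, with $t$ as the classical variable, approximates $f$ by a finite sum of plane waves. This sum is the evolution of its own value at $t=-2$. The derivatives of the fractional heat kernel are integrable, with uniformly small tails for times in $[1,3]$. So cutting off the initial value far from the origin changes the solution arbitrarily little in $C^\ell$.

The choice $f=|y|^2+t^2$ gives a solution of the Cauchy problem whose minimum over $\overline{B_1}$ is attained in $B_{1/2}$ and not on $\partial B_1$. For $s=1/2$ this is impossible, since the solutions are then harmonic in $(y,t)$.
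\end{example}

\begin{thebibliography}{GKMR}
\small
\bibitem[BBL]{BBL} T. Bagby, L. Bos, N. Levenberg, \emph{Multivariate simultaneous approximation}, Constr. Approx. 18 (2002), 569--577.
\bibitem[Bu]{Bu} C. Bucur, \emph{Local density of Caputo-stationary functions in the space of smooth functions}, ESAIM Control Optim. Calc. Var. 23 (2017), 1361--1380.
\bibitem[CDV]{CDV} A. Carbotti, S. Dipierro, E. Valdinoci, \emph{Local Density of Solutions to Fractional Equations}, De Gruyter Studies in Mathematics 74, 2019; arXiv:2210.00427.
\bibitem[CDV2]{CDV2} A. Carbotti, S. Dipierro, E. Valdinoci, \emph{Local density of Caputo-stationary functions of any order}, arXiv:1809.04005.
\bibitem[CP]{CP} D. Coman, E. A. Poletsky, \emph{Polynomial estimates, exponential curves and Diophantine approximation}, Math. Res. Lett. 17 (2010), 1125--1136.
\bibitem[DSV1]{DSV1} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017), 957--966.
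\bibitem[DSV2]{DSV2} S. Dipierro, O. Savin, E. Valdinoci, \emph{Local approximation of arbitrary functions by solutions of nonlocal equations}, J. Geom. Anal. 29 (2019), 1428--1455.
\bibitem[EGP]{EGP} A. Enciso, M. \'A. Garc\'ia-Ferrero, D. Peralta-Salas, \emph{Approximation theorems for parabolic equations and movement of local hot spots}, Duke Math. J. 168 (2019), 897--939.
\bibitem[FL]{FL} A. Feizmohammadi, Y.-H. Lin, \emph{Entanglement principle for the fractional Laplacian with applications to inverse problems}, preprint, 2024.
\bibitem[GR]{GR} M. \'A. Garc\'ia-Ferrero, A. R\"uland, \emph{On two methods for quantitative unique continuation results for some nonlocal operators}, arXiv:2003.06402.
\bibitem[GSU]{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.
\bibitem[GKMR]{GKMR} R. Gorenflo, A. A. Kilbas, F. Mainardi, S. V. Rogosin, \emph{Mittag-Leffler Functions, Related Topics and Applications}, Springer, 2014.
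\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem[KL]{KL} S. Kadyrov, M. Lawrence, \emph{Bernstein--Walsh inequalities in higher dimensions over exponential curves}, Constr. Approx. 44 (2016), 327--338.
\bibitem[Kr]{Kr} N. V. Krylov, \emph{On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci}, arXiv:1810.07648.
\bibitem[LL]{LL} Y.-H. Lin, H. Liu, \emph{Sharp entanglement and decay thresholds for fractional elliptic operators}, arXiv:2611.34585.
\bibitem[Ru]{Ru} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem[RS]{RS} A. R\"uland, M. Salo, \emph{Quantitative approximation properties for the fractional heat equation}, arXiv:1708.06300.
\bibitem[SKM]{SKM} S. G. Samko, A. A. Kilbas, O. I. Marichev, \emph{Fractional Integrals and Derivatives}, Gordon and Breach, 1993.
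\end{thebibliography}

\end{document}
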